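\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Rigidity of the real spectrum for layers
with non-Hermitian Robin-type boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Laplacian in a layer with variable complex Robin coefficients is considered.
For a strip of any width and arbitrary bounded coefficients, we show that the
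spectrum can be real only if the total variance of their imaginary parts does not
exceed that of their real parts. The bound is sharp, and it holds in every
dimension for periodic coefficients. As a consequence, the $\mathcal{PT}$-symmetric
waveguide of Borisov and Krej\v ci\v r\'\i k with a periodic, almost periodic or
ergodic coupling has real spectrum if and only if the coupling is constant.
We also treat layers of small width $\eps$ in any dimension, with a Lipschitz
coupling which does not flatten out on large balls. Although the norm resolvent
limit is self-adjoint, the spectrum contains points at a fixed distance from the
real axis, at energies of order about $\eps^{-4}$.
\end{abstract}

\section{Introduction}

A non-self-adjoint operator can represent a quantum observable, or a medium
with balanced gain and loss, only if its spectrum is real.
The $\mathcal{PT}$-symmetry makes the spectrum symmetric with respect to the real
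axis, but whether it lies on the axis has to be decided for each model
\cite{Bender}. For partial differential operators whose variables do not separate,
the available answers are mostly perturbative and cover a bounded range of energies.

A basic model of this kind is the operator $H_\eps$ acting as $-\Delta$ in the layer
$\Omega_\eps:=\RR^{d-1}\times(0,\eps)$, $d\geqslant2$, subject to
\begin{equation}\label{bc}
  \frac{\partial u}{\partial x_d}+i\alpha(x')\,u=0
  \qquad\mbox{on}\qquad\partial\Omega_\eps ,
\end{equation}
where $x=(x',x_d)$ and $\alpha$ is real and bounded. It was introduced for $d=2$ by
Borisov and Krej\v ci\v r\'\i k \cite{BK08}. In \cite{BK12} they proved that, for
Lipschitz $\alpha$ and $\eps\to0$, it converges in a norm resolvent sense to the
self-adjoint operator
\begin{equation}\label{limit}
  H_0=-\Delta+\alpha^2\qquad\mbox{on}\qquad L_2(\RR^{d-1}).
\end{equation}

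Much of the work on this model is devoted to the reality of the spectrum.
For constant $\alpha$ the spectrum is real, and apart from a discrete set of
couplings $H_\eps$ is similar to a self-adjoint operator \cite{KBZ}.
Weakly coupled eigenvalues below the essential spectrum are real \cite{BK08,Novak}.
So are the eigenvalues converging to discrete eigenvalues of $H_0$ \cite{Borisov},
and the low-lying spectrum of definite type stays real under small perturbations
\cite{LS}. In the opposite direction, complex eigenvalues were found numerically in
\cite{KT}. They were obtained by perturbation theory near collisions
\cite{Collision} and, in related models, near thresholds \cite{BZZ}. Non-real
essential spectrum occurs for some constant couplings with a Hermitian part
\cite{LS}. To our knowledge, no general condition on a variable coupling was known
to be necessary for the reality of the whole spectrum.

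The aim of this paper is to find such a condition, and with it to settle the
question for extended media. We allow general boundary conditions
\begin{equation}\label{bc.general}
  \frac{\partial u}{\partial n}+a_0(x')u=0\quad\mbox{if}\quad x_d=0,
  \qquad
  \frac{\partial u}{\partial n}+a_1(x')u=0\quad\mbox{if}\quad x_d=\eps,
\end{equation}
with bounded complex $a_0,a_1$ and the outward normal $n$. We show that a real spectrum
forces
\begin{equation}\label{main}
  \Var(\IM a_0)+\Var(\IM a_1)\leqslant\Var(\RE a_0)+\Var(\RE a_1),
\end{equation}
where $\Var$ is the spatial variance. Thus gain and loss may never fluctuate more
than the Hermitian part of the coupling. For $d=2$ we need no smallness, regularity,
periodicity or symmetry. For $d\geqslant3$ we prove \eqref{main} for periodic
coefficients. In the case \eqref{bc} the right hand side vanishes, so that any
extended variation of $\alpha$, however weak or slow, destroys the reality of the
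spectrum.

Nor is the reality restored in the thin limit. The convergence proved in
\cite{BK12} leaves room for spectral points which escape to infinity. We show, in
every dimension and without periodicity, that such points exist and keep away from
the real axis.

The reason can be read off from \eqref{limit}. A wave with longitudinal wave
number $1\ll|k|\ll\eps^{-2}$ follows the coupling adiabatically and feels the mean
potential $\langle\alpha^2\rangle$. A wave with $|k|\gg\eps^{-2}$ is too fast for
that: it sees the averaged coupling and feels the smaller potential
$\langle\alpha\rangle^2$. If the spectrum is real, however, the decay rate of the
resolvent is a non-negative superharmonic function of $k$ in the upper half-plane,
and the maximum principle forbids such a decrease. The argument needs no
resolvent estimate near the real axis.

For Hill operators with complex potentials the reality of the spectrum has a long
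history, see \cite{Gasymov,BDM,Papanicolaou}. The known threshold $V=1/2$ for the
optical potential $4\cos^2x+4iV\sin2x$ \cite{Makris,Veliev} is precisely the point at
which the two variances are equal. Periodically modulated waveguides were
studied by multiscale expansions in \cite{NY}.
Our proofs use several classical ideas. These are the subharmonicity of Lyapunov
exponents \cite{Herman,CS}, trace formulae for transmission coefficients \cite{ZF},
complex momenta \cite{CT,Thomas}, the reduction of periodic problems to directional
ones \cite{ERT}, and the variational formula for principal eigenvalues \cite{DV}.

Section~\ref{Sec.main} contains the definitions and the precise statements.
Three auxiliary lemmata are collected in Section~\ref{Sec.aux}, and each of the
remaining sections is devoted to the proof of one theorem.

\section{The main results}\label{Sec.main}

For $a_0,a_1\in L_\infty(\RR^{d-1};\CC)$, let $H_\eps^a$ be the m-sectorial operator
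on $L_2(\Omega_\eps)$ associated with the form
\[
  \int_{\Omega_\eps}|\nabla u|^2\,dx
  +\int_{\RR^{d-1}}\big(a_0|u(x',0)|^2+a_1|u(x',\eps)|^2\big)\,dx',
  \qquad u\in W_2^1(\Omega_\eps).
\]
The operator $H_\eps$ corresponds to $a_1=-a_0=i\alpha$. Its spectrum lies in the
closed right half-plane.

To give a meaning to \eqref{main} for arbitrary coefficients on the line, we use
Wiener's power spectrum. Let $I_j$ be bounded intervals with $|I_j|\to\infty$
and let $f\in L_\infty(\RR)$ be real. The even measures
\begin{equation}\label{periodogram}
  \frac1{2\pi|I_j|}\Big|\int_{I_j}f(t)e^{-iqt}\,dt\Big|^2dq
\end{equation}
have mass at most $\|f\|_\infty^2$. Along a subsequence they converge vaguely to a
measure $S_f$, and we put
\[
  \Var f:=S_f(\RR\setminus\{0\}).
\]
Suppose that $f$ is periodic, almost periodic, or a typical realization of a bounded
stationary ergodic process. Then the choice $I_j=(0,j)$ gives the usual variance
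$\langle f^2\rangle-\langle f\rangle^2$, where the brackets denote the mean value.

\begin{theorem}\label{Thm.strip}
Let $d=2$, $\eps>0$ and $a_0,a_1\in L_\infty(\RR;\CC)$. Assume that \eqref{main} fails
along some sequence of intervals for which the four variances are defined. Then, for
every sufficiently large $R$, the operator $H_\eps^a$ has a non-real spectral point
$\lambda$ with $R\leqslant|\lambda|\leqslant R^3$. In particular, a real spectrum
implies \eqref{main}.
\end{theorem}

For periodic coefficients the inequality holds in all dimensions, and even in each
direction separately. We denote Fourier coefficients by a hat.

\begin{theorem}\label{Thm.periodic}
Let $d\geqslant2$, $\eps>0$, and let $a_0,a_1\in L_\infty(\RR^{d-1};\CC)$ be periodic with
respect to a lattice $\Gamma$. If $\sigma(H_\eps^a)\subset\RR$, then
\[
  \sum_{j=0,1}\sum_{l\ne0}\big|\widehat{\IM a_j}(lq)\big|^2
  \leqslant\sum_{j=0,1}\sum_{l\ne0}\big|\widehat{\RE a_j}(lq)\big|^2
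\]
for every primitive vector $q$ of the dual lattice. In particular, \eqref{main} holds.
\end{theorem}

The last theorem concerns the limit studied in \cite{BK12}.

\begin{theorem}\label{Thm.thin}
Let $d\geqslant2$ and let $\alpha\in W_\infty^1(\RR^{d-1})$ be real. Assume that, for some
$\ell>0$,
\begin{equation}\label{osc}
  \inf_{x'\in\RR^{d-1}}\ \sup_{|h|\leqslant\ell}|\alpha(x'+h)-\alpha(x')|>0 .
\end{equation}
Then for each $\eta\in(0,1)$ there are $c,\eps_0>0$ such that, for every
$\eps<\eps_0$, there exists $\lambda\in\sigma(H_\eps)$ with
\[
  |\IM\lambda|\geqslant c,\qquad\eps^{-4+\eta}\leqslant|\lambda|\leqslant\eps^{-4-\eta}.
\]
\end{theorem}

Since the spectrum of $H_\eps$ is real for constant $\alpha$, the first two theorems
give the following classification.

\begin{corollary}\label{Cor}
Let $\eps>0$ and let $\alpha$ be real and bounded. Assume either that $\alpha$ is periodic, or
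that $d=2$ and $\alpha$ is almost periodic or a typical realization of a stationary
ergodic process. Then $\sigma(H_\eps)\subset\RR$ if and only if $\alpha$ is constant.
\end{corollary}

Let us comment on these results. In the classes of Corollary~\ref{Cor}, the
separable operators of \cite{KBZ} are the only ones which are similar to
self-adjoint operators, that is, which admit a metric operator. Condition
\eqref{osc} holds for every non-constant almost periodic $\alpha$, and more generally
for every non-constant uniformly recurrent one. By Lemma~\ref{Lem.BS} below,
Theorems~\ref{Thm.periodic} and~\ref{Thm.thin} may also be applied to a limit of
translates of the coefficients. This covers, for instance, random couplings of
alloy type with independent identically distributed amplitudes.

The inequality \eqref{main} cannot be improved. Let $d=2$ and
\begin{equation}\label{example}
  a_j(x_1)=c_j(\cos x_1+ig\sin x_1),\qquad c_j,g\in\RR,\quad(c_0,c_1)\neq0 .
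\end{equation}
Then \eqref{main} means $|g|\leqslant1$. We check at the end of
Section~\ref{Sec.periodic} that the spectrum is real for all such $g$. Hence
\eqref{main} gives the exact threshold for this family, at every width.

Finally, let us say what is not claimed. A localized perturbation of a constant
coupling has zero variance, and our theorems do not apply to it. For $d\geqslant3$ and
non-periodic coefficients we do not know whether \eqref{main} holds at every width.

\section{Auxiliary lemmata}\label{Sec.aux}

From now on the points of $\RR^{d-1}$ are written as $x=(t,y)$ with $t=x_1$. The
operators $\nabla$, $\Delta$ and $D:=-i\nabla$ act in these variables. For $k$ in the
upper half-plane $\CC_+$ we put
\[
  k(s):=\sqrt{k^2-s}\in\CC_+,\qquad Y(k):=\frac{\IM k}{|k|^2},
\]
where $s\in\RR$ and $k^2-s\notin[0,\infty)$. The function $Y$ is harmonic. Since
$\partial_sk(s)=-1/(2k(s))$, the imaginary part of $k(s)$ increases strictly with $s$.
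For $p\geqslant2$ we introduce the sector
\[
  \Sigma_p:=\Big\{k:\ \frac{\pi}{4p}<\arg k<\pi-\frac{\pi}{4p}\Big\}.
\]
It is a convex cone, invariant under $k\mapsto-1/k$ and under $k\mapsto k(s)$ for
$s\geqslant0$. In it, $|k(s)|^2\asymp|k|^2+s$ for $s\geqslant0$ and $Y(k)\asymp1/|k|$.

Let $\Lambda_m:=(m\pi/\eps)^2$, $m\geqslant0$, be the Neumann eigenvalues of $(0,\eps)$.
The boundary values of the normalized eigenfunctions form the vectors
\[
  v_m=\sqrt{2\beta_m/\eps}\,\big(1,(-1)^m\big)^T,
  \qquad\beta_0=\tfrac12,\quad\beta_m=1\ \ (m\geqslant1).
\]
We write $a:=\operatorname{diag}(a_0,a_1)$ and
\begin{equation}\label{M}
  M(w):=\sum_{m\geqslant0}\frac{v_mv_m^T}{w+\Lambda_m}.
\end{equation}

The first lemma is the Birman--Schwinger principle.

\begin{lemma}\label{Lem.BS}
A point $z\notin[0,\infty)$ is in the resolvent set of $H_\eps^a$ if and only if
$1+aM(-\Delta-z)$ is invertible on $L_2(\RR^{d-1};\CC^2)$. If $\tilde a$ is an almost
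everywhere limit of translates of $a$, then
$\sigma(H_\eps^{\tilde a})\setminus\RR\subset\sigma(H_\eps^a)$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the boundary trace and $H^N$ the Neumann Laplacian. As a map from
$W_2^1(\Omega_\eps)$ to its dual,
$H_\eps^a-z=\big(1+\gamma^*a\gamma(H^N-z)^{-1}\big)(H^N-z)$. Moreover,
$\gamma(H^N-z)^{-1}\gamma^*=M(-\Delta-z)$. The first claim follows because $1+AB$ and
$1+BA$ are invertible simultaneously. For the second one, note that the operators
$1+aM$ with translated $a$ converge strongly together with their adjoints, and that
uniform lower bounds pass to the limit.
\end{proof}

Next, let $X(k)$ be a holomorphic family of bounded operators on
$L_2(\RR^{d-1})$ or $L_2(\RR^{d-1};\CC^2)$. Let $\chi_j$ be the indicator of the slab
$j\leqslant t<j+1$. We measure the decay of $X(k)$ in the direction $t$ by
\[
  u_X(k):=\Big(\limsup_{l\to+\infty}\frac1l\log\sup_{j\in\mathbb Z}
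  \|\chi_{j+l}X(k)\chi_j\|\Big)^*,
\]
where the star denotes the upper semicontinuous regularization. We count the
constant $-\infty$ as subharmonic.

\begin{lemma}\label{Lem.decay}
The function $u_X$ is subharmonic and non-positive. If $0<\tau<-u_X(k)$, then
$e^{\tau t}X(k)e^{-\tau t}$ is bounded. Conversely, let $\tau>0$ and suppose that for all $k$ in
an open set there is a holomorphic family of invertible operators $\cL(\zeta)$,
$0\leqslant\IM\zeta\leqslant\tau$, with
$\cL(\zeta)^{-1}=e^{-i\zeta t}X(k)e^{i\zeta t}$ for real $\zeta$. Then
$u_X\leqslant-\tau$ in that set.
\end{lemma}
\begin{proof}
The functions under the limit are subharmonic and locally bounded from above by
$C/l$. The regularized upper limit of a locally bounded above sequence of subharmonic
functions is subharmonic \cite[Sec.~3.4]{Ransford}. The second claim follows by summing
over $l\in\mathbb Z$. The last one is the argument of \cite{CT}: by analytic continuation,
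$\chi_j\cL(i\tau)^{-1}\chi_{j'}=e^{\tau t}\chi_jX(k)\chi_{j'}e^{-\tau t}$.
\end{proof}

Our perturbative estimates will hold only in a sector. The third lemma extends them
to the real axis by means of a very rough a priori bound.

\begin{lemma}\label{Lem.barrier}
Let $p,\varrho\geqslant2$, $r>0$ and $A,b,b',\mu\geqslant0$. Let $v$ be subharmonic in
\[
  \{k:\ r/\varrho<|k|<r\varrho,\ \IM k>\mu/|k|\}.
\]
Assume that $v\leqslant A\IM k$ in this set and that $v\leqslant(b+b'|k|)Y$ in its intersection
with $\Sigma_p$. Then, at its points with $|k|=r$,
\[
  v\leqslant\big(b+2b'r+2pAr^2\varrho^{1-p}\big)Y+2A\mu/r .
\]
\end{lemma}
\begin{proof}
By symmetry it is enough to consider the part of the set where
$0<\varphi:=\arg k<\pi/(2p)$. There $\sin\varphi\leqslant\sin p\varphi\leqslant p\sin\varphi$.
Each term of
\[
  bY+b'\varphi+2A\mu\RE\frac1k
  +Ar\varrho\sin(p\varphi)\Big[\Big(\frac{|k|}{r\varrho}\Big)^p
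  +\Big(\frac{r}{\varrho|k|}\Big)^p\Big]
\]
is harmonic and non-negative. The first two terms majorize $v$ on the ray
$\varphi=\pi/(2p)$, the third one on the curve $\IM k=\mu/|k|$, and the last one on
the two arcs. It remains to apply the maximum principle and put $|k|=r$.
\end{proof}

\section{Proof of Theorem~\ref{Thm.strip}}\label{Sec.strip}

A dilation multiplies all the variances by the same factor, so we may take
$\eps=\pi$. After passing to a subsequence of the intervals, we can introduce the
signed measures
\[
  S_\pm:=S_{\RE(a_0\pm a_1)}-S_{\IM(a_0\pm a_1)},\qquad S:=\tfrac12(S_++S_-).
\]
By the parallelogram law, $S=\sum_j(S_{\RE a_j}-S_{\IM a_j})$. The hypothesis thus reads
\begin{equation}\label{hyp}
  S(\RR)<S(\{0\}).
\end{equation}

Let $n$ be a large integer, and suppose that there is no non-real spectrum in
$n^{5/2}<|\lambda|<n^{13/2}$. It is enough to show that this is impossible for all
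large $n$. The real spectrum is bounded from below, so $k^2$ is in the resolvent
set for every $k$ in
\[
  \cD:=\{k\in\CC_+:\ n^{5/4}<|k|<n^{13/4}\}.
\]
We write $\Sigma:=\Sigma_{32}$ and $k_m:=k(m^2)$. The constants $C,c$ depend only on
$\|a\|_\infty$. For the facts on trace ideals and determinants we refer to
\cite[Chaps.~1--4 and~9]{Simon}.

The operator $K:=aM(D^2-k^2)$ has the kernel
\[
  a(t)\sum_{m\geqslant0}v_mv_m^Tg_m(t-t'),\qquad g_m(t):=\frac{i}{2k_m}e^{ik_m|t|}.
\]
Let $I$ be an interval of length $L\geqslant1$ with the indicator $\chi$, and put
$K_I:=\chi K\chi$. We define $\tilde K_I$ on $L_2(I;\CC^2)$ by replacing $g_m$, for
$m\leqslant n$, with
\[
  \tilde g_m(t):=g_m(t)-\frac{i}{2k_m}e^{ik_mt},
\]
which vanishes for $t\geqslant0$. For $m>n$ we keep $\tilde g_m:=g_m$. Then
$F:=\tilde K_I-K_I$ has rank at most $n+1$. The central object of the proof is
\[
  f_I(k):=\det\big(\chi(1+K)^{-1}\chi\,(1+\tilde K_I)\big),\qquad k\in\cD .
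\]
It plays the role of the determinant of the transmission matrix of the lowest
$n+1$ modes through $I$. The operator $1+K$ on the whole line is invertible by
Lemma~\ref{Lem.BS}, and this is the only use of the reality of the spectrum.

\begin{lemma}\label{Lem.upper}
The function $f_I$ is well defined and holomorphic in $\cD$. Locally uniformly in
$k$, as $L\to\infty$,
\[
  L^{-1}\log|f_I(k)|\leqslant2(n+1)\IM k+o(1).
\]
\end{lemma}
\begin{proof}
With $X_I:=\chi(1+K)^{-1}\chi$ we have
\[
  X_I(1+K_I)=1+\cE,\qquad\cE:=-\chi(1+K)^{-1}(1-\chi)K\chi .
\]
If $t$ and $t'$ are separated by an endpoint of $I$, then $g_m(t-t')$ is a product of a
function of $t$ and a function of $t'$. The $m$-th term of $(1-\chi)K\chi$ therefore has
rank at most two and norm at most $C/(|k_m|\IM k_m)$. These bounds are summable in
$m$. Hence $\cE$ is holomorphic in the trace norm, and $\|\cE\|_1$ is bounded
independently of $I$, locally uniformly in $k$.

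Now $f_I=\det(1+\cE+X_IF)$. The $(j+n+1)$-th singular value of $\cE+X_IF$ does not
exceed the $j$-th singular value of $\cE$, so Weyl's inequality yields
\[
  |f_I|\leqslant e^{\|\cE\|_1}\big(1+\|\cE\|+\|X_I\|\|F\|\big)^{n+1}.
\]
Finally, $\|F\|\leqslant CLe^{L\IM k_n}$. From $k_n-k=-n^2/(k_n+k)$ and $|k|\gg n$ we get
$\IM k_n\leqslant2\IM k$.
\end{proof}

In the sector $\Sigma$ the determinant can be computed. Put
\[
  V_{mm'}:=\chi\,v_m^Tav_{m'}
  =\frac2\pi\sqrt{\beta_m\beta_{m'}}\,\chi\,\big(a_0+(-1)^{m+m'}a_1\big)
\]
and introduce the even bounded correlation functions and their Laplace transforms,
\[
  C_{mm'}(t):=\frac1L\int_\RR V_{mm'}(s+t)V_{mm'}(s)\,ds,\qquad
  \hat C_{mm'}(\zeta):=\int_0^\infty C_{mm'}(t)e^{i\zeta t}\,dt .
\]

\begin{lemma}\label{Lem.expansion}
For $k\in\cD\cap\Sigma$ and large $n$,
\[
  \frac1L\log|f_I|=\frac1L\RE\tr F+\RE J_I
  +O\Big(\frac{\log^3n}{n|k|}\Big)+O\Big(\frac1L\Big),
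\]
where
\begin{equation}\label{J}
  J_I:=-\sum_{m\leqslant n}\ \sum_{m'\geqslant0}\frac{\hat C_{mm'}(k_m+k_{m'})}{4k_mk_{m'}}
  -\sum_{m\leqslant n<m'}\frac{\hat C_{mm'}(k_{m'}-k_m)}{4k_mk_{m'}} .
\end{equation}
\end{lemma}
\begin{proof}
Let $\nu:=n+\frac12$ and $\tau:=\IM k_\nu$, so that $\IM k_n<\tau<\IM k_{n+1}$. By the
residue theorem,
\[
  e^{\tau t}\tilde K_Ie^{-\tau t}=\chi aM\big((D+i\tau)^2-k^2\big)\chi .
\]
This operator is unitarily equivalent to $K_I':=\chi aM((D+k_\nu)^2-k^2)\chi$.
For real $\xi$ we have $(\xi+k_\nu)^2-k^2+m^2=2k_\nu\xi+\xi^2+m^2-\nu^2$. Since
$k_\nu\in\Sigma$, the modulus of this number is at least
$c(|k||\xi|+|\xi^2+m^2-\nu^2|)$. Distinguishing the cases $|\xi|\leqslant2\nu$ and
$|\xi|>2\nu$, we see that it is at least $c(|k||\xi|+|m^2-\nu^2|)$. Summation over $m$ gives
the first of the estimates
\[
  \big\|M\big((\xi+k_\nu)^2-k^2\big)\big\|\leqslant\frac{C\log n}{\sqrt{n^2+|k||\xi|}},
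  \qquad
  \|M(\xi^2-k^2)\|\leqslant\frac{C}{|k|+|\xi|}.
\]
The second one follows from $|\xi^2+m^2-k^2|\asymp\xi^2+m^2+|k|^2$.
Hence $\|K\|$ and $\|K_I'\|$ are at most $1/4$. The Kato--Seiler--Simon inequality
$\|f(t)g(D)\|_3\leqslant C\|f\|_{L_3}\|g\|_{L_3}$ gives
\[
  \|K_I\|_3^3+\|K_I'\|_3^3\leqslant CL\,\frac{\log^3n}{n|k|}.
\]
Moreover, $\|\cE\|\leqslant1/3$ and $\|\cE\|_1\leqslant C$, whence $\log|\det(1+\cE)|=O(1)$.

The operators $K_I$ and $\tilde K_I$ are Hilbert--Schmidt, and the regularized
determinant is invariant under similarity. Therefore
\[
  f_I=\det(1+\cE)\,e^{\tr F}\,\frac{\det_2(1+K_I')}{\det_2(1+K_I)} .
\]
We apply $\log\det_2(1+A)=-\frac12\tr A^2+O(\|A\|_3^3)$, valid for $\|A\|\leqslant1/2$.
It remains to evaluate
\[
  \frac{\tr\tilde K_I^2-\tr K_I^2}{L}
  =\sum_{m,m'}\int_\RR C_{mm'}(t)
  \big(\tilde g_m(t)\tilde g_{m'}(-t)-g_m(t)g_{m'}(-t)\big)\,dt .
\]
The terms with $m,m'>n$ vanish. If $m,m'\leqslant n$, the first product vanishes and the
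integral equals $\hat C_{mm'}(k_m+k_{m'})/(2k_mk_{m'})$. If $m\leqslant n<m'$, the first product
equals
\[
  \frac{e^{i(k_{m'}-k_m)|t|}-e^{i(k_{m'}+k_m)|t|}}{4k_mk_{m'}}\quad\mbox{for}\quad t<0,
\]
and zero otherwise. The integral is then
$\big(\hat C_{mm'}(k_m+k_{m'})+\hat C_{mm'}(k_{m'}-k_m)\big)/(4k_mk_{m'})$, and the same value is
obtained after interchanging the indices. The whole sum is $-2J_I$.
\end{proof}

We now remove the first-order term and symmetrize. The function
\[
  h_I(k):=\frac{\RE\big(\tr F(k)+\tr F(-\bar k)\big)}{2L}
  =\frac1{2L}\sum_{m\leqslant n}\IM\frac1{k_m}\,\RE\int_IV_{mm}\,dt
\]
is harmonic in $\cD$, and $|h_I|\leqslant Cn\IM k$. By Lemma~\ref{Lem.upper},
\[
  u(k):=\Big(\limsup_{j\to\infty}\Big[\frac{\log|f_{I_j}(k)f_{I_j}(-\bar k)|}{2|I_j|}
  -h_{I_j}(k)\Big]\Big)^*
\]
is subharmonic in $\cD$ and satisfies
\begin{equation}\label{rough}
  u(k)\leqslant Cn\IM k .
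\end{equation}

\begin{lemma}\label{Lem.regimes}
As $n\to\infty$, uniformly in $k\in\cD\cap\Sigma$,
\[
  \frac{4u(k)}{Y(k)}=
  \begin{cases}
    S(\RR)+o(1)&\mbox{if}\quad|k|<n^{7/4},\\
    S(\{0\})+o(1)&\mbox{if}\quad|k|>n^{9/4}.
  \end{cases}
\]
\end{lemma}
\begin{proof}
Under $k\mapsto-\bar k$ the number $k_m$ goes over into $-\bar k_m$. Thus the
symmetrization amounts to replacing $C_{mm'}$ in \eqref{J} by its real part. By
\eqref{periodogram}, the Laplace transform of $\RE C_{mm'}$ converges, as $j\to\infty$, to
\[
  \frac{4i\beta_m\beta_{m'}}{\pi^2\zeta}\Psi_\pm(\zeta),\qquad
  \Psi_\pm(\zeta):=\int_\RR\frac{\zeta^2}{\zeta^2-q^2}\,dS_\pm(q),
\]
where the sign is that of $(-1)^{m+m'}$. In $\Sigma$ the functions $\Psi_\pm$ are
bounded. They tend to $S_\pm(\RR)$ as $\zeta\to\infty$ and to $S_\pm(\{0\})$ as $\zeta\to0$.
Both arguments in \eqref{J} belong to $\Sigma$; for the second one this follows from
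$k_{m'}-k_m=-\int_{m^2}^{m'^2}ds/(2k(s))$. The bound
$|\hat C_{mm'}(\zeta)|\leqslant C/|\zeta|$ in $\Sigma$ allows us to take the limit term by term.

The first sum in \eqref{J} is at most
$Cn|k|^{-1}\sum_{m'}(|k|+m')^{-2}\leqslant Cn/|k|^2=o(1/|k|)$.
Since $(k_{m'}-k_m)(k_{m'}+k_m)=m^2-m'^2$, the second term of \eqref{J} converges to
\begin{equation}\label{sum}
  \frac{i}{\pi^2}\sum_{m\leqslant n<m'}\beta_m\Big(\frac1{k_m}+\frac1{k_{m'}}\Big)
  \frac{\Psi_\pm(k_{m'}-k_m)}{m'^2-m^2}.
\end{equation}
For small $\delta>0$, the pairs with $m'-m\leqslant\delta n$ or $m'\geqslant n/\delta$ contribute
$O(\delta/|k|)$. For the other pairs, with $\delta$ fixed, $k_m/k$ and $k_{m'}/k$ tend to $1$
and $|k_{m'}-k_m|\asymp n^2/|k|$. So $\Psi_\pm$ tends to $S_\pm(\RR)$ in the first regime and to
$S_\pm(\{0\})$ in the second. For either parity of $m+m'$, the weights
$1/(m'^2-m^2)$ form a Riemann sum. Its limit, as $n\to\infty$ and then $\delta\to0$, is
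\[
  \frac12\int_0^1\!\!\int_1^\infty\frac{ds'\,ds}{s'^2-s^2}
  =\frac14\int_0^1\log\frac{1+s}{1-s}\,\frac{ds}{s}=\frac{\pi^2}{16}.
\]
Thus \eqref{sum} equals $\frac{i}{4k}(S(\RR)+o(1))$ or $\frac{i}{4k}(S(\{0\})+o(1))$,
respectively. As $\RE(i/k)=Y(k)$, the claim follows from Lemma~\ref{Lem.expansion}.
\end{proof}

To conclude the proof of Theorem~\ref{Thm.strip}, put $v:=u-\frac14S(\RR)Y$. By
\eqref{rough}, $v\leqslant Cn\IM k$ in $\cD$. We apply Lemma~\ref{Lem.barrier} with $p=32$,
$\varrho=n^{1/4}$, $A=Cn$ and $b'=\mu=0$, first for $r=n^{3/2}$ and then for $r=n^3$. In both
cases $Ar^2\varrho^{1-p}\leqslant Cn^{-3/4}$. By Lemma~\ref{Lem.regimes},
\[
  v\leqslant o(1)Y\quad\mbox{for}\quad|k|=n^{3/2},\qquad
  v\leqslant CY\quad\mbox{for}\quad|k|=n^3 .
\]
On the real axis the upper limit of $v$ is non-positive. The maximum principle gives
\[
  v\leqslant o(1)Y+Cn^{-6}\IM k\qquad\mbox{for}\qquad n^{3/2}<|k|<n^3 .
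\]
At $k=in^{5/2}$ the right hand side is $o(1)Y$, while Lemma~\ref{Lem.regimes} says that the
left hand side is $\frac14\big(S(\{0\})-S(\RR)+o(1)\big)Y$. For large $n$ this contradicts
\eqref{hyp}.\qed

\section{Proof of Theorem~\ref{Thm.periodic}}\label{Sec.periodic}

For $d=2$ the statement follows from Theorem~\ref{Thm.strip}. We show that the reality of
the spectrum survives averaging along a lattice direction, which lowers the dimension.
For periodic $a$, consider the compact operators
\[
  K(z,\zeta):=aM\big((D+\zeta)^2-z\big)\qquad\mbox{on}\qquad L_2(\RR^{d-1}/\Gamma;\CC^2),
\]
where $\zeta\in\CC^{d-1}$ and the square is bilinear. They are norm continuous in $\zeta$.
By Lemma~\ref{Lem.BS} and the Floquet decomposition, $z\notin[0,\infty)$ belongs to
$\sigma(H_\eps^a)$ if and only if $1+K(z,\zeta)$ has a non-trivial kernel for some real
$\zeta$. Let $e_1$ be the unit vector of the $t$-axis.

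\begin{lemma}\label{Lem.tube}
Assume that $\sigma(H_\eps^a)\subset[E,\infty)$ with $E\leqslant0$. Then $1+K(z,\theta+i\tau e_1)$ is
injective whenever $z\notin[E,\infty)$, $\theta$ is real and $0<\tau<\IM\sqrt{z-E}$.
\end{lemma}
\begin{proof}
Let $X(k):=(1+aM(-\Delta-k^2-E))^{-1}$ for $k\in\CC_+$. Take $k$ close to $i\kappa$ with
large $\kappa$, and $0\leqslant\tau\leqslant\kappa-1$. Then the symbol of
$(D+i\tau e_1)^2-k^2-E$ has real part at least $\kappa$. Since
$\|M(w)\|\leqslant C(\RE w)^{-1/2}$ for $\RE w\geqslant1$, Lemma~\ref{Lem.decay} gives
$u_X(i\kappa)\leqslant1-\kappa$.

Thus the subharmonic function $u_X+\IM k$ is at most $\IM k$ in $\CC_+$ and is bounded from
above on the imaginary axis. By the Phragm\'en--Lindel\"of principle in the two
quadrants it is bounded from above in $\CC_+$. By the same principle in the half-plane
it is non-positive.

Hence $e^{\tau t}X(\sqrt{z-E})e^{-\tau t}$ is bounded for the stated $\tau$. It is a left
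inverse of $1+aM((D+i\tau e_1)^2-z)$, which is bounded because
$\tau<\IM\sqrt{z-E}\leqslant\IM\sqrt z$. The latter operator is therefore bounded from below,
and so are all its Floquet fibres.
\end{proof}

\begin{lemma}\label{Lem.average}
Let $d\geqslant3$, let the $t$-axis be parallel to a non-zero vector of $\Gamma$, and let
$\bar a(y)$ be the mean value of $a(t,y)$ in $t$. If $H_\eps^a$ has real spectrum, then so
does $H_\eps^{\bar a}$, considered in $\RR^{d-2}\times(0,\eps)$.
\end{lemma}
\begin{proof}
Suppose that $H_\eps^{\bar a}$ has a non-real spectral point $\lambda$, attained at a real
quasi-momentum $\theta\perp e_1$. Let $\Pi$ be the projection onto the periodic functions
independent of $t$. The analytic compact family
$K_\infty(\lambda'):=K(\lambda',\theta)\Pi$ is such that $1+K_\infty(\lambda')$ is invertible
exactly when $1+\Pi K_\infty(\lambda')\Pi$ is, and the latter operator is the fibre for
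$\bar a$. Thus $1+K_\infty(\lambda')$ is not invertible at $\lambda'=\lambda$, but it is invertible
for large negative $\lambda'$. By the analytic Fredholm theorem it is invertible in a
punctured neighbourhood of $\lambda$.

Take $E$ as in Lemma~\ref{Lem.tube}, and let $k\to\infty$ along a ray in $\CC_+$ on which
$\IM((\lambda-E)/k)>0$. Such a ray exists because $\lambda$ is not real. On the Fourier mode
with the wave vector $q$, the argument of $M$ in $K(k^2+\lambda',\theta+ke_1)$ is
\[
  w=2kq_1+|q+\theta|^2-\lambda' .
\]
If $q_1\neq0$, then $|q_1|\geqslant c$, and so $|w+\Lambda_m|\geqslant c(|k|+\Lambda_m)$ and
$\|M(w)\|\leqslant C|k|^{-1/2}$. Hence $K(k^2+\lambda',\theta+ke_1)\to K_\infty(\lambda')$ in norm,
uniformly for $\lambda'$ near $\lambda$.

It follows that $1+K(k^2+\lambda_k,\theta+ke_1)$ has a non-trivial kernel for some
$\lambda_k\to\lambda$. Indeed, otherwise the inverses would be holomorphic in a small disc about
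$\lambda$ along a sequence of values of $k$. They would be uniformly bounded on its
boundary, hence at its centre, and $1+K_\infty(\lambda)$ would be invertible. But for large $k$
\[
  \IM\sqrt{k^2+\lambda_k-E}=\IM k+\IM\frac{\lambda-E}{2k}+o(1/|k|)>\IM k ,
\]
which contradicts Lemma~\ref{Lem.tube}.
\end{proof}

Now fix a primitive vector $q$ of the dual lattice and apply Lemma~\ref{Lem.average}
$d-2$ times, always along a lattice vector orthogonal to $q$. We arrive at a strip with
real spectrum whose coefficients are $\sum_l\hat a_j(lq)e^{il|q|t}$. For this strip,
Theorem~\ref{Thm.strip} is the required inequality. Summing over $q$ and using Parseval's
identity, we get \eqref{main}.\qed

\medskip
It remains to justify the example \eqref{example} with $|g|\leqslant1$. In the Fourier basis,
$1+K(z,\zeta)$ is block tridiagonal, with the factors $(1\pm g)/2$ on the two side
diagonals. If $|g|<1$, a diagonal similarity turns each of its finite sections into the
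one for the real coefficients $c_j\sqrt{1-g^2}\cos x_1$. So $\det_2(1+K(z,\zeta))$ is the
same for the two problems, and by continuity this persists for $|g|=1$. The second problem
is self-adjoint, so the determinant does not vanish for real $\zeta$ and non-real $z$.

\section{Proof of Theorem~\ref{Thm.thin}}\label{Sec.thin}

In this section the constants $C,c$ depend only on $\alpha$ and $\eta$, unless stated otherwise.

By a \emph{limit function} we mean a locally uniform limit of translates of $\alpha$. By
\eqref{osc}, no limit function is constant. If one of them is independent of $x_1$, we
replace $\alpha$ by it, which is allowed by Lemma~\ref{Lem.BS}, and then examine $x_2$, and
so on. The process stops before the coordinates are exhausted. After relabelling, we may
therefore assume that no limit function is independent of $t$.

For a bounded real $V$ and $N\geqslant1$ we put
\[
  E_N(V):=\inf\sigma(-N\partial_t^2-\Delta_y+V),\qquad
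  E_\infty(V):=\lim_{N\to\infty}E_N(V).
\]
The limit exists by monotonicity and does not exceed $\sup V$. We abbreviate
$E:=E_\infty(\alpha^2)\geqslant0$. We shall also need the probability density
$\vartheta(s):=8\sum_{m\ \mathrm{odd}}e^{-m^2\pi^2s}$ on $(0,\infty)$ and the function
\[
  \Phi(x):=\frac12\int_0^\infty\vartheta(s)\big(\alpha(x)-\alpha(x-2se_1)\big)^2ds .
\]

\begin{lemma}\label{Lem.gap}
There is $c_0\in(0,1]$ such that $E_\infty(\alpha^2-\Phi)\leqslant E-2c_0$.
\end{lemma}
\begin{proof}
The integrals of $\Phi$ over all cubes of some fixed size are bounded from below by a
positive constant. Otherwise, by the Arzel\`a--Ascoli theorem, there would be a limit
function with $\Phi=0$, and it would be independent of $t$. The same bound, with half the
constant, holds for $\Phi_N(t,y):=\Phi(\sqrt Nt,y)$ and all $N\geqslant1$.

We define $\alpha_N$ in the same way and note that $E':=E_N(\alpha^2-\Phi)$ is the bottom
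of the spectrum of $-\Delta+\alpha_N^2-\Phi_N$. By the Allegretto--Piepenbrink theorem
\cite[Sec.~C.8]{Semigroups}, the equation $(-\Delta+\alpha_N^2-\Phi_N)\psi=E'\psi$ has a
positive solution. For compactly supported $f=\psi g$,
\[
  \int\big(|\nabla f|^2+(\alpha_N^2-E')|f|^2\big)
  =\int\psi^2\big(|\nabla g|^2+\Phi_N|g|^2\big)\geqslant c\int|f|^2 .
\]
In the last step we used the Harnack and Poincar\'e inequalities on each cube of a
partition, with constants independent of $N$. Thus $E_N(\alpha^2)\geqslant E'+c$.
\end{proof}

Let $P_\eps$ be the transverse averaging. As in \cite{BK12}, we identify its range with
$L_2(\RR^{d-1})$. We study
\[
  X(k):=P_\eps(H_\eps-k^2)^{-1}P_\eps,\qquad v(k):=u_X(k)+\IM k+\tfrac12EY(k).
\]
By Lemma~\ref{Lem.decay}, $v$ is subharmonic wherever $k^2$ is in the resolvent set, and
$v\leqslant2\IM k$ for large $|k|$.

The operator $X(k)$ is the inverse of an exact effective Hamiltonian. By \eqref{M}, the
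matrix $M(w)$ acts on $(1,1)^T$ and $(-1,1)^T$ as $\frac2\eps(w^{-1}+B(w))$ and
$\frac\eps2\Theta(w)$, respectively, where
\[
  B(w):=\sum_{m\geqslant2\ \mathrm{even}}\frac{2}{w+\Lambda_m},\qquad
  \Theta(w):=\sum_{m\ \mathrm{odd}}\frac{8\eps^{-2}}{w+\Lambda_m},\qquad\Theta(0)=1 .
\]
Take $w=-\Delta-k^2$ and $Q:=\alpha\Theta(w)\alpha$. Let $U:=(H_\eps-k^2)^{-1}f$ with $f=P_\eps f$,
and put $U_\pm:=\frac12(U|_{x_d=\eps}\pm U|_{x_d=0})$. The identity
$U=(H^N-k^2)^{-1}(f-\gamma^*a\gamma U)$ gives
\[
  U_-=-\tfrac{i\eps}2\Theta\alpha U_+,\qquad
  P_\eps U=w^{-1}(f-QU_+),\qquad U_+=P_\eps U-BQU_+ .
\]
Consequently, as long as $\|B\|\|Q\|<1$,
\begin{equation}\label{Feshbach}
  (w+\tilde Q)X(k)=1,\qquad\tilde Q:=Q(1+BQ)^{-1}.
\end{equation}
We denote by $\cL(\zeta)$ the operator $w+\tilde Q:W_2^2\to L_2$ in which $w$ is replaced
everywhere by $(D+\zeta e_1)^2-k^2$. For real $\zeta$ this replacement is the conjugation
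by $e^{-i\zeta t}$.

Fix $p:=1+20/\eta$. The first estimate says that moderately fast waves feel the potential
$\alpha^2$.

\begin{lemma}\label{Lem.slow}
There are numbers $\theta_\eps\to0$ such that, for small $\eps$,
\[
  v(k)\leqslant\min\{C,\ \theta_\eps+C\eps^2|k|\}\,Y(k)
\]
whenever $k\in\Sigma_p$, $|k|>\eps^{-3/2}$ and $k^2$ is in the resolvent set.
\end{lemma}
\begin{proof}
Let $\lambda_0>E$ be a constant to be chosen, and take $\zeta=k(\lambda)$ with
$|\lambda|\leqslant\lambda_0$. The symbol of $w$ is then $\omega-\lambda$, where
$\omega:=2k(\lambda)\xi_1+|\xi|^2$. Since $k(\lambda)=k+O(1/|k|)$, we have
\begin{equation}\label{omega}
  |\omega+s|\geqslant c\,(|k||\xi_1|+|\xi|^2+s)\qquad\mbox{for}\qquad s\geqslant0 .
\end{equation}
Therefore $|\Theta|\leqslant C$, $|B|\leqslant C\eps^2$ and $\|\tilde Q\|\leqslant C$. For small $\eps$ these constants
do not depend on $\lambda_0$. We fix $\lambda_0$ so large that, for $\lambda=-\lambda_0$,
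\eqref{omega} gives $C\|w^{-1}\|\leqslant1/2$ with the last of these constants.

The symbols are even in $\xi_1+\zeta$. Those of $\Theta$ and $B$ are holomorphic and bounded in
the strip $|\IM\zeta|\leqslant\IM k(\lambda_0)$, and that of $w^{-1}$ in the strip
$|\IM\zeta|\leqslant\IM k(-\lambda_0)$. By the maximum principle the above bounds hold throughout
these strips. In particular, $\cL(\zeta)$ is invertible for
$0\leqslant\IM\zeta\leqslant\IM k(-\lambda_0)$.

Return to $\zeta=k(\lambda)$. We have $|\Theta-1|\leqslant C\min\{1,\eps^2|\omega-\lambda|\}
\leqslant C\eps^2|k|(1+|\xi|)$, and $\alpha$ is Lipschitz. Hence
\[
  \|(\tilde Q-\alpha^2)f\|\leqslant C\eps^2|k|\,\|f\|_{W_2^1}.
\]
Suppose that $\|f\|=1$ and $\|\cL(\zeta)f\|\leqslant\eps$. Then $\|\omega(D)f\|\leqslant C$, and
\eqref{omega} yields $\|f\|_{W_2^2}\leqslant C$ and $\|\partial_tf\|\leqslant C/|k|$. In the identity
\[
  (\cL(\zeta)f,f)=2k(\lambda)(D_1f,f)+\|\nabla f\|^2+\|\alpha f\|^2-\lambda+O(\eps^2|k|)
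\]
the number $(D_1f,f)$ is real. Dividing by $k(\lambda)$ and taking the imaginary part, we find
\begin{align*}
  \lambda&\geqslant\|\nabla f\|^2+\|\alpha f\|^2-C\eps^2|k|\\
  &\geqslant E_{1/\eps}(\alpha^2)-\eps^{-1}\|\partial_tf\|^2-C\eps^2|k|
  \geqslant E_{1/\eps}(\alpha^2)-C'\eps^2|k|=:\lambda_1 .
\end{align*}
So $\|\cL(k(\lambda))f\|\geqslant\eps\|f\|$ for all $f$ if $-\lambda_0\leqslant\lambda<\lambda_1$. By the
method of continuity these operators are invertible. A change of $\RE\zeta$ is a unitary
equivalence, so Lemma~\ref{Lem.decay} and \eqref{Feshbach} give
$u_X(k)\leqslant-\IM k(\lambda)$ with $\lambda=\max\{-\lambda_0,\lambda_1\}$. It remains to use
$\IM k(\lambda)=\IM k+\frac12\lambda Y(k)+O(|k|^{-3})$ and $E_{1/\eps}(\alpha^2)\to E$.
\end{proof}

The opposite estimate is more delicate, because lower bounds on decay exponents are not
stable under small non-self-adjoint perturbations. We prove it at one negative energy, where the
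$\mathcal{PT}$-symmetry makes the effective Hamiltonian real and its inverse turns out to
preserve positivity.

\begin{lemma}\label{Lem.fast}
Let $\kappa:=\eps^{-2}$. Then $\kappa\,v(i\kappa)\geqslant c_0/2$ for small $\eps$.
\end{lemma}
\begin{proof}
Put $\lambda:=E-c_0\geqslant-1$ and $\tau:=\sqrt{\kappa^2+\lambda}\leqslant\kappa+\lambda/(2\kappa)$. It is enough to
show that $u_X(i\kappa)\geqslant-\tau$. We assume the contrary and take $k=i\kappa$, $\zeta=i\tau$, so
that
\[
  w=\mathcal A-\lambda,\qquad\mathcal A:=-\Delta+2\tau\partial_t .
\]

\emph{Step 1: positivity.} For $s>0$ the operator $G_s:=(\mathcal A+s)^{-1}$ is the convolution
with a positive kernel of mass $1/s$. Let $s_0:=2\|\alpha\|_\infty^2+1$ and $G:=G_{s_0}$. By the
resolvent identity, $G_sG\leqslant G/(s-s_0)$ for $s>s_0$, in the sense of kernels. Hence every
function $U=Gf$ with $f\geqslant0$ satisfies
\begin{equation}\label{domination}
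  \Theta U\leqslant(1+C\eps^2)U,\qquad BU\leqslant C\eps^2U .
\end{equation}
Expanding $\tilde Q$ in the Neumann series, we obtain the pointwise bounds
\begin{equation}\label{domination2}
  |\tilde QU|\leqslant2\|\alpha\|_\infty^2U,\qquad|(\tilde Q-Q)U|\leqslant C\eps^2U .
\end{equation}
Therefore the real operator $T:=(s_0+\lambda-\tilde Q)G$ satisfies $0\leqslant T\leqslant3s_0G$, and
$\cL(i\tau)=(1-T)(\mathcal A+s_0)$.

\emph{Step 2: a bounded supersolution.} Since $e^{-\tau t}Ge^{\tau t}=(-\Delta+\tau^2+s_0)^{-1}$
has small norm, \eqref{Feshbach} shows that
\[
  X(i\kappa)=\sum_{j\geqslant0}e^{-\tau t}GT^je^{\tau t},\qquad
  0\leqslant X(i\kappa)\leqslant(-\Delta+\tau^2-2s_0)^{-1}.
\]
Consider the block of $X(i\kappa)$ from a unit cube centred at $x^0$ to a unit cube centred at
$x$. Up to constants depending on $\eps$, its norm is at most $e^{-|x-x^0|}$. By our assumption it
is also at most $e^{-\tau'(t-t^0)}$ for $t\geqslant t^0$, with some $\tau'>\tau$. Taking a geometric
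mean of the two bounds, we see that the blocks of $e^{\tau t}X(i\kappa)e^{-\tau t}$ decay
exponentially in $|x-x^0|$. Thus
\[
  U:=Gf,\qquad f:=\sum_{j\geqslant0}T^j1,
\]
is uniformly locally square integrable. Moreover, $1\leqslant f=1+Tf\leqslant1+3s_0U$, so that
$1/s_0\leqslant U\leqslant1+3s_0GU$. We iterate the last inequality $d$ times. The kernel of $G^d$
is bounded and decays exponentially, so $U$ is bounded. Then $f$ and $\nabla U$ are bounded as
well, and
\begin{equation}\label{super}
  \mathcal AU+\tilde QU\geqslant\lambda U,\qquad\mathcal AU\geqslant-s_0U .
\end{equation}

\emph{Step 3: testing.} Choose real $\phi=\phi_N\in C_0^\infty(\RR^{d-1})$ with $\|\phi\|=1$ and
\[
  N\|\partial_t\phi\|^2+\|\nabla_y\phi\|^2+\int(\alpha^2-\Phi)\phi^2
  \leqslant E_N(\alpha^2-\Phi)+1/N .
\]
Then $\|\nabla\phi\|\leqslant C$ and $\|\partial_t\phi\|\to0$. In the rest of this proof, $o(1)$ refers to
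the limit $N\to\infty$ with $\eps$ fixed. Integration by parts gives
\[
  \int\phi^2\,\frac{\mathcal AU}{U}
  =\|\nabla\phi\|^2-\|\nabla\phi-\phi\nabla\log U\|^2-4\tau\int\phi\,\partial_t\phi\,\log U .
\]
The last term is $o(1)$, uniformly over the translates of $\phi$. From \eqref{super} and
\eqref{domination2} we deduce that, for large $N$,
\begin{gather}
  \lambda\leqslant\|\nabla\phi\|^2+\int\phi^2\,\frac{\alpha\,\Theta(\alpha U)}{U}+C\eps^2+o(1),
  \label{test}\\
  \sup_h\|\phi\,(\nabla\log U)(\cdot-h)\|\leqslant C .\label{Caccioppoli}
\end{gather}

\emph{Step 4: removing $U$.} We have
\[
  \Theta=\int_0^\infty\vartheta(s)\,e^{\lambda\eps^2s}\,e^{-\eps^2s\mathcal A}\,ds .
\]
Here $e^{-\eps^2s\mathcal A}$ is the convolution with the Gaussian of mean $2\tau\eps^2s\,e_1$ and
variance $2\eps^2s$ in each coordinate, and $\tau\eps^2=1+O(\eps^4)$. So $\Theta$ is the
convolution with a positive measure $\mathsf p(dh)$ of mass $1+O(\eps^2)$. Writing
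$h=(h_t,h_y)$, we have $\int|h_t|\,d\mathsf p\leqslant C$, $\int|h_y|\,d\mathsf p\leqslant C\eps$ and
\begin{equation}\label{Theta.alpha}
  (\Theta\alpha)(x)=\int_0^\infty\vartheta(s)\,\alpha(x-2se_1)\,ds+O(\eps).
\end{equation}
Let $Z(x,h):=\log U(x-h)-\log U(x)$, and let $[\,\cdot\,]$ denote the integral with respect to
$\phi(x)^2dx\,\mathsf p(dh)$. By \eqref{domination}, $[e^Z-1]\leqslant C\eps^2$. Transferring the
shift in $t$ to $\phi^2$ and using \eqref{Caccioppoli} for the shift in $y$, we get
\[
  \Big|\int\phi^2Z\,dx\Big|\leqslant2|h_t|\,\|\partial_t\phi\|\,\|\log U\|_\infty+C|h_y| .
\]
Thus $|[Z]|\leqslant C\eps+o(1)$. Since $(e^{Z/2}-1)^2\leqslant e^Z-1-Z$, the Schwarz inequality gives
\[
  \big[\,|e^Z-1|\,\big]\leqslant\big[(e^{Z/2}-1)^2\big]^{1/2}\big[(e^{Z/2}+1)^2\big]^{1/2}
  \leqslant C\sqrt\eps+o(1).
\]
The integral in \eqref{test} equals $[\alpha(x)\alpha(x-h)e^Z]$. It therefore differs from
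$\int\phi^2\alpha\,\Theta\alpha$ by at most $C\sqrt\eps+o(1)$. By \eqref{Theta.alpha},
\[
  \alpha\,\Theta\alpha=\alpha^2-\Phi
  -\frac12\int_0^\infty\vartheta(s)\big(\alpha^2-\alpha^2(\cdot-2se_1)\big)\,ds+O(\eps).
\]
The integral of the third term against $\phi^2$ is $O(\|\partial_t\phi\|)=o(1)$. Letting
$N\to\infty$ in \eqref{test}, we arrive at
\[
  E-c_0=\lambda\leqslant E_\infty(\alpha^2-\Phi)+C\sqrt\eps .
\]
For small $\eps$ this contradicts Lemma~\ref{Lem.gap}.
\end{proof}

We can now finish the proof of Theorem~\ref{Thm.thin}. For a small $\delta\in(0,1)$ put
\[
  r:=\delta\kappa,\qquad R:=\kappa/\delta,\qquad\mu:=\delta^2,\qquad\varrho:=\eps^{-\eta/4}.
\]
Suppose that, for some small $\eps$, all spectral points with
$\eps^{-4+\eta}\leqslant|\lambda|\leqslant\eps^{-4-\eta}$ satisfy $|\IM\lambda|<\mu$. Let
\[
  r/\varrho<|k|<R\varrho,\qquad\IM k>\mu/|k| .
\]
Then $|k|^2$ lies in the above range, and either $|\IM k^2|>\mu$ or $\RE k^2<0$. Hence $k^2$ is
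in the resolvent set, and $v$ is subharmonic in this region.

By the choice of $p$, $R^2\varrho^{1-p}\to0$ as $\eps\to0$. Lemmata~\ref{Lem.barrier} (with $A=2$)
and~\ref{Lem.slow} yield
\begin{align*}
  v&\leqslant(C\delta+o(1))Y+4\mu/r&&\mbox{for}\quad|k|=r,\\
  v&\leqslant CY+4\mu/R&&\mbox{for}\quad|k|=R,
\end{align*}
where $o(1)$ now refers to $\eps\to0$ with $\delta$ fixed. Between these arcs,
$v\leqslant2\IM k\leqslant2\mu/r$ in the limit at the curve $\IM k=\mu/|k|$. By the maximum principle,
\[
  v\leqslant(C\delta+o(1))Y+CR^{-2}\IM k+4\mu/r\qquad\mbox{for}\qquad r<|k|<R .
\]
At $k=i\kappa$ this gives $\kappa\,v(i\kappa)\leqslant C\delta+o(1)$, with $C$ independent of $\delta$.
We fix $\delta$ so that $C\delta\leqslant c_0/4$. For every sufficiently small $\eps$ we then obtain a
contradiction with Lemma~\ref{Lem.fast}. This proves the theorem with $c=\delta^2$.\qed

\end{document}
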